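\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\geo}{Geo}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Failure of rigidity for essentially nonbranching spaces]
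{Failure of topological rigidity for essentially nonbranching $\CD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N>6$ we construct an essentially nonbranching $\CD(N-1,N)$ space that has the maximal diameter $\pi$ but is not a topological spherical suspension. Thus the nonbranching hypothesis in Ohta's maximal diameter theorem cannot be relaxed to essential nonbranching, even under the full curvature-dimension condition. The failure occurs among closed manifolds: every $n$-dimensional connected sum of products of two spheres of dimension at least three carries such a structure for all $N>n+2$. The construction also gives essentially nonbranching $\CD(0,N)$ spaces with two ends that do not split topologically.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{S} and Lott and Villani \cite{LV} uses optimal transport to express that a metric measure space has Ricci curvature at least $K$ and dimension at most $N$. It implies the measure contraction property $\MCP(K,N)$ of Ohta \cite{Oa}, see \cite{R}. Both conditions allow geodesics to branch, and many of the first results about them assumed that this does not happen. Today that hypothesis is usually replaced by \emph{essential} nonbranching \cite{RS}, which only forbids the branching seen by optimal transports between absolutely continuous measures. The weaker hypothesis is enough for the existence of optimal maps \cite{CMa}, for the sharp isoperimetric inequality \cite{CMb} and for the local-to-global property \cite{CMi}. We show that it is not enough for topological rigidity.

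The rigidity results in question are Cheng's maximal diameter theorem \cite{C} and the Cheeger--Gromoll splitting theorem \cite{CG}. They extend to $\RCD$ spaces by work of Ketterer \cite{K} and Gigli \cite{G}. Once Finsler geometries are admitted, one looks for topological conclusions instead of isometric ones. For the maximal diameter there is the following result.

\begin{theorem}[Ohta \cite{Ob}]\label{thm:ohta}
A compact nonbranching $\MCP(N-1,N)$ space with $N>1$ and diameter $\pi$ is, as a topological measure space, a spherical suspension.
\end{theorem}

Ketterer and Rajala \cite{KR} showed that the nonbranching hypothesis cannot simply be dropped. They found an $\MCP(2,3)$ space of diameter $\pi$ that is not a suspension, and an $\MCP(0,3)$ space that contains a line and does not split. They asked whether the two topological theorems hold under the $\CD$ condition. Magnabosco \cite{Ma,Mb} disproved topological splitting in $\CD(0,N)$ spaces for large $N$. These counterexamples attach a segment or a half-line to a region of the $\ell^\infty$-plane. They are neither manifolds nor essentially nonbranching.

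Our first result answers the maximal diameter question of \cite{KR} negatively within the essentially nonbranching class.

\begin{theorem}\label{thm:main}
For every $N>6$ there is a compact, essentially nonbranching $\CD(N-1,N)$ space of diameter $\pi$ that is not homeomorphic to a suspension. It is homeomorphic to $\SS^3\times[0,1]$.
\end{theorem}

Assuming that the space is a closed manifold does not help, and not even the homotopy type of a suspension survives.

\begin{theorem}\label{thm:mfd}
Let $Z$ be a connected sum of finitely many $n$-dimensional manifolds, each of which is a product of $m\ge2$ spheres of dimension at least three. For every $N>n+2m-2$ the manifold $Z$ carries an essentially nonbranching $\CD(N-1,N)$ structure of diameter $\pi$. No such $Z$ is homotopy equivalent to a suspension.
\end{theorem}

For instance, each $N>8$ allows all connected sums of copies of $\SS^3\times\SS^3$, hence infinitely many homotopy types of closed $6$-manifolds. There is a companion result for splitting.

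\begin{theorem}\label{thm:split}
For every $N>6$ there is an essentially nonbranching $\CD(0,N)$ space that has two ends and contains a line, but is not homeomorphic to a product $Y\times\R$. For $N>8$ it can be chosen to be a topological manifold without boundary.
\end{theorem}

Each of our spaces is the completion of a smooth weighted Finsler manifold that is geodesically convex and has full measure. This manifold is the product of an open disc with several $2$-spheres. In directions close to the radial one, it agrees with a Riemannian suspension in which all the spheres collapse at the boundary of the disc. In the other directions, each sphere collapses only over a prescribed part of the boundary, and this creates the topology.

The use of norms with flat faces to let a fibre collapse comes from \cite{KR}, and the use of a positively curved fibre to obtain the $\CD$ condition comes from \cite{Ma,Mb}. The main new point here is to confine the flat faces to a null set that geodesics between regular points never meet. We also borrow two ideas from Riemannian constructions. Small spheres absorb curvature errors as in \cite{SY,HNW}, and the weight vanishes on the singular boundary of a convex region as for the Grushin half-plane in \cite{RiS}.

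We do not know whether our ranges of $N$ are optimal. In particular, they do not reach the value $N=3$ of the branching example in \cite{KR}.

\begin{question}
What is the infimum of those $N$ for which Theorem \ref{thm:main} holds with some space in place of $\SS^3\times[0,1]$?
\end{question}

\begin{question}
Does every simply connected closed manifold carry an essentially nonbranching $\CD(N-1,N)$ structure of diameter $\pi$ for some $N$?
\end{question}

\section{Preliminaries}

A metric measure space $(X,\sfd,\mm)$ is a complete separable geodesic space with a locally finite measure of full support. We write $\geo(X)$ for the set of constant speed minimizing geodesics $\gamma\colon[0,1]\to X$. Given a probability measure $\ppi$ on $\geo(X)$, let $\mu_t$ be the law of $\gamma_t$. We call $\ppi$ an \emph{optimal plan} if the law of $(\gamma_0,\gamma_1)$ is an optimal coupling of $\mu_0$ and $\mu_1$ for the cost $\sfd^2$. Marginals are assumed to have finite second moments. For $K\ge0$ and $N>1$ put
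\[
\tau^{(t)}_{K,N}(\ell)=t^{1/N}\left(\frac{\sin\big(t\ell\sqrt{K/(N-1)}\big)}{\sin\big(\ell\sqrt{K/(N-1)}\big)}\right)^{1-1/N},
\]
with the value $t$ if $K\ell^2=0$ and the value $\infty$ if $K\ell^2\ge(N-1)\pi^2$.

\begin{definition}
The space $X$ satisfies $\CD(K,N)$ if any two absolutely continuous probability measures are joined by an optimal plan $\ppi$ such that $\mu_t=\varrho_t\mm$ and
\begin{equation}\label{eq:CD}
\int\varrho_t^{1-1/N'}\d\mm\ge\int\Big(\tau^{(1-t)}_{K,N'}(\ell)\,\varrho_0(\gamma_0)^{-1/N'}+\tau^{(t)}_{K,N'}(\ell)\,\varrho_1(\gamma_1)^{-1/N'}\Big)\d\ppi(\gamma)
\end{equation}
for all $t\in(0,1)$ and $N'\ge N$, where $\ell=\sfd(\gamma_0,\gamma_1)$.

A subset of $\geo(X)$ is \emph{nonbranching} if two of its elements coincide as soon as they agree on some interval $[0,t]$ with $t>0$. The space $X$ is \emph{essentially nonbranching} if every optimal plan between absolutely continuous measures is concentrated on a nonbranching set.
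\end{definition}

Our Finsler manifolds $(M,F,\mm)$ are connected, reversible, smooth and strongly convex, and $\mm$ is a smooth positive measure. Divergences are taken with respect to $\mm$. Let $n=\dim M<N$. Along the geodesic with unit initial vector $\mathbf v$, write $\mm$ as $e^{-\Psi}$ times the volume form of the fundamental tensor. The weighted Ricci curvature is
\[
\Ric_N(\mathbf v)=\Ric(\mathbf v)+\Psi''-\frac{(\Psi')^2}{N-n}.
\]

\begin{theorem}[Ohta \cite{Oc}]\label{thm:finsler}
Let $(M,F,\mm)$ be complete. Two compactly supported absolutely continuous probability measures are joined by exactly one optimal plan, and its interpolants are absolutely continuous. If $\Ric_N\ge K$ along the geodesics in the support of this plan, then \eqref{eq:CD} holds.
\end{theorem}

In \cite[Theorem 1.2]{Oc} the curvature bound is assumed on all of $M$. The proof uses it only to estimate the Jacobian along each transport geodesic, so it gives the statement above. We will compute $\Ric_N$ as follows.

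\begin{lemma}\label{lem:bochner}
For every unit vector $\mathbf v\in T_xM$ there is a smooth function $u$ near $x$, with $F^*(\d u)=1$, whose Finsler gradient $Y$ satisfies $Y(x)=\mathbf v$ and
\[
\Ric_N(\mathbf v)=-Y(\dv Y)-\frac{(\dv Y)^2}{N-1}\qquad\text{at }x.
\]
\end{lemma}

\begin{proof}
Let $u$ be the signed distance from a hypersurface through $x$ with normal $\mathbf v$ and shape operator $\mathcal A$ at $x$. By \cite[Lemma 3.2 and Theorem 3.3]{OS}, we have $\dv Y=\tr\mathcal A-\Psi'$ and $-Y(\dv Y)=\Ric(\mathbf v)+\Psi''+\tr\mathcal A^2$ at $x$. Choose the hypersurface so that $\mathcal A$ is $-\Psi'/(N-n)$ times the identity of its $(n-1)$-dimensional tangent space.
\end{proof}

\section{Examples of essentially nonbranching spaces with prescribed collapse}

Let $d\ge2$ and $m\ge1$, and let $A_1,\dots,A_m$ be closed subsets of the boundary of the closed disc $\DD^d$. Let $Z(A_1,\dots,A_m)$ be the quotient of $\DD^d\times(\SS^2)^m$ in which the $i$th sphere is collapsed to a point over each point of $A_i$. Put
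\[
n=d+2m,\qquad m_0=\max_{b\in\partial\DD^d}\#\{i:b\notin A_i\}.
\]
The theorems of the introduction will follow from the next one.

\begin{theorem}\label{thm:general}
Suppose that $\bigcap_iA_i$ contains two distinct points $b_-$ and $b_+$, and regard them as points of $Z=Z(A_1,\dots,A_m)$. Let $N>n+2m_0$.
\begin{enumerate}[\rm(i)]
\item $Z$ carries an essentially nonbranching $\CD(N-1,N)$ structure of diameter $\pi$.
\item $Z\setminus\{b_-,b_+\}$ carries an essentially nonbranching $\CD(0,N)$ structure containing a line.
\end{enumerate}
\end{theorem}

We treat both parts together, with $K=1$ for (i) and $K=0$ for (ii). The required curvature bound is then $K(N-1)$.

\subsection{The construction}

Fix $k$ with $2m<k<N-n+2(m-m_0)$. Suppose that $t_1,\dots,t_{2m}\in[0,1]$ and that at least $2(m-m_0)$ of these numbers equal $1$. Their sum $t$ then satisfies $0<k-t<N-n$, so
\[
\sum_jt_j^2+\frac{(k-t)^2}{N-n}-k\le-(k-t)\Big(1-\frac{k-t}{N-n}\Big)<0 .
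\]
By compactness we can fix $\eps\in(0,1/3)$ such that
\begin{equation}\label{eq:alg}
\sum_jt_j^2+\frac{(k-\sum_jt_j)^2}{N-n}\le k-\eps
\end{equation}
whenever all $t_j$ lie in $[-3\eps,1+3\eps]$ and at least $2(m-m_0)$ of them are at least $1$. We call such a family \emph{admissible}. Put $\alpha=1+\eps$.

One more parameter $\delta>0$ will be chosen last. The constants $C$, and those implicit in $O(\cdot)$, may depend on everything except $\delta$.

\smallskip
\noindent\emph{The profile.}
Fix a smooth nondecreasing $\varphi\colon[0,\infty)\to[0,1]$ with $\varphi=0$ on $[0,1]$, $\varphi<1$ on $[0,2)$ and $\varphi=1$ on $[2,\infty)$. Define $g$ by
\[
g(x)=x\ \text{ on }[0,1],\qquad xg''(x)=-\alpha\varphi(x)g'(x).
\]
Then $g$ is increasing and concave. For $x\ge2$ we have $xg'(x)=c_1x^{-\eps}$ and $g(\infty)-g(x)=c_1x^{-\eps}/\eps$ with some $c_1>0$. For $0<z\le1$ and $\xi\ge0$ write $x=\xi/z^\alpha$ and set
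\[
v(z,\xi)=g(x)+\big(g(\infty)-g(x)\big)\varphi(\xi/z)+\xi^{\eps^2/2}\varphi(x),\qquad
\chi(z,\xi)=\int_0^\xi v(z,\xi')\,\d\xi'.
\]
If $x\le1$, then $\chi=\xi^2/(2z^\alpha)$. Hence $\chi$ extends to a smooth even function of $\xi$. With $D_z=z\partial_z$ and $D_\xi=\xi\partial_\xi$ we have
\[
D_\xi v=\big(1-\varphi(\tfrac\xi z)\big)xg'(x)+\big(g(\infty)-g(x)\big)\tfrac\xi z\varphi'(\tfrac\xi z)
+\xi^{\eps^2/2}\big(\tfrac{\eps^2}2\varphi(x)+x\varphi'(x)\big).
\]
All three terms are nonnegative. The first is positive for $0<\xi<2z$ and the last for $\xi\ge2z$, so $\chi_{\xi\xi}>0$. Moreover $\chi(z,1)\ge1/2$, because $v\ge g(\xi)$.

\begin{lemma}\label{lem:profile}
Let $0<z\le1$, $0\le\xi\le1$ and $q=\min\{1,x\}$.
\begin{enumerate}[\rm(i)]
\item $q\le v\le Cq$ and $1/C\le\chi_{\xi\xi}\le Cv/\xi$.
\item $|D_\xi^j\chi|\le Cq^2$ for $0\le j\le3$, and $|D_z^iD_\xi^j\chi|\le Czq^2$ for $i\ge1$, $i+j\le3$.
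\item $(D_zv)^2\le Czq^2\chi_{\xi\xi}$ and $v^2|D_z\log\chi_{\xi\xi}|\le C\sqrt z\,q^2\chi_{\xi\xi}$.
\item Let $\Theta$ be $\chi_{\xi\xi}$ or $v/\xi$. There is $t=t(z,\xi)\in[-3\eps,1+3\eps]$, with $t=\alpha$ if $z=1$, such that
\[
|D_\xi\log\Theta|+|D_z\log\Theta+\alpha|\le Cq^2,\qquad|D_z\log\Theta+t|\le C\sqrt z\,q^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\le1$ everything follows from $\chi=\xi^2/(2z^\alpha)$, with $t=\alpha$. So let $x\ge1$. Then $q=1$ and $1\le v\le C$.

Each derivative $D_z^iD_\xi^jv$ is bounded on $\{\xi\le1\}$, and for $i\ge1$ it vanishes when $\xi\ge2z$. This gives the upper bound for $\chi_{\xi\xi}=D_\xi v/\xi$. It also gives (ii), since
\[
D_z^iD_\xi^j\chi=\int_0^\xi D_z^i(1+D_\xi)^jv\,\d\xi'.
\]
For $z$ in a fixed interval $[z_0,1]$ the remaining claims hold by compactness, with $t=\alpha$.

Let $z<z_0$ with $z_0$ small, and put $t=-D_z\log\Theta$. The two values of $t$ are $-D_z\log D_\xi v$ and $-D_z\log v$. There are four ranges. The error terms below keep their size when $D_z$ and $D_\xi$ are applied.
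\begin{enumerate}[(a)]
\item If $1\le x\le2$, then $v=g(x)+O(z^{\eps^2/2})$. Up to errors that tend to $0$ with $z_0$, the values of $t$ are $\alpha(1-\alpha\varphi(x))\in[-\alpha\eps,\alpha]$ and $\alpha xg'/g\in[0,\alpha]$.
\item If $x\ge2$ and $\xi\le z$, then $v=g(x)+\xi^{\eps^2/2}$ and $D_\xi v=c_1x^{-\eps}+\frac{\eps^2}2\xi^{\eps^2/2}$. The values of $t$ lie in $[-\alpha\eps,0]$ and in $[0,\alpha]$.
\item If $z\le\xi\le2z$, then $x^{-\eps}$ is comparable to $z^{\eps^2}$, and $v=g(\infty)+\xi^{\eps^2/2}+O(z^{\eps^2})$. The error is much smaller than $\xi^{\eps^2/2}$, so both values of $t$ tend to $0$ with $z_0$.
\item If $\xi\ge2z$, then $v=g(\infty)+\xi^{\eps^2/2}$ and $t=0$.
\end{enumerate}
In each range these formulas also give $\chi_{\xi\xi}\ge1/C$ and $|D_\xi\log\Theta|\le C$. This proves (i) and (iv).

The left-hand sides in (iii) vanish in range (d). In the other ranges $|D_zv|\le Cx^{-\eps}$, $D_\xi v\ge x^{-\eps}/C$ and $x\le2z^{-\eps}$. Therefore
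\[
\frac{(D_zv)^2}{\chi_{\xi\xi}}\le C\xi\le Cz,\qquad
\frac{v^2}{\chi_{\xi\xi}}\le C\xi x^\eps\le Cz^{1-\eps^2}\le C\sqrt z.\qedhere
\]
\end{proof}

\smallskip
\noindent\emph{The base.}
If $K=1$, let $I=(0,\pi)$ and $s(r)=\sin r$. If $K=0$, let $I=\R$ and $s(r)=1$. Let $\Omega=\{\omega=(\bar\omega,y)\in\SS^{d-1}:y>0\}$ be the open unit hemisphere, with $\bar\omega\in\R^{d-1}$, and put
\[
B=I\times\Omega,\qquad g_B=\d r^2+N^{-1}s^2g_\Omega.
\]
For $K=1$ we identify the completion $\bar B$ with $\DD^d$ so that $b_-$ and $b_+$ are the poles $r=0$ and $r=\pi$. For $K=0$ we identify $\bar B=\R\times\bar\Omega$ with $\DD^d\setminus\{b_-,b_+\}$.

Choose smooth functions $a_i\colon\R\times\R^{d-1}\to[0,1]$ with bounded derivatives such that the zero set of $a_i$ is the closure of
\[
\{(r,t\bar\omega):(r,\omega)\in A_i\setminus\{b_-,b_+\},\ t\ge0\}.
\]
We regard $a_i(r,\bar\omega)$ as a function on $I\times\bar\Omega$. On $I\times\partial\Omega$ it vanishes exactly on $A_i$, and at each point of $B$ at least $m-m_0$ of the $a_i$ vanish. Define
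\[
w_i=y^{2\alpha}+a_i^2,\qquad z_i=y^2w_i^{-1/\alpha}\in(0,1],\qquad f_i=\delta s\sqrt{w_i},\qquad\nu_i=\frac1{s\sqrt{w_i}}.
\]
The function $f_i$ extends continuously to $\bar B$ with zero set $A_i\cap\bar B$. Note that $z_i$ and $\nu_i=\delta/f_i$ do not depend on $\delta$.

\smallskip
\noindent\emph{The norm and the measure.}
Let $M=B\times(\SS^2)^m$, with points $(b,\theta_1,\dots,\theta_m)$. Lengths and covariant derivatives refer to the product of $g_B$ and the unit round metrics, unless $F$ is mentioned. On $T^*M$ define
\[
H(b,\theta;p,p_1,\dots,p_m)=\tfrac12|p|^2+\sum_i\psi_i(b,|p_i|),\qquad
\psi_i(b,\rho)=\chi\big(z_i(b),\rho/f_i(b)\big).
\]
The function $H$ is smooth and even in the momenta, with positive definite Hessian in them. Hence the sets $\{H\le1/2\}$ are the dual unit balls of a smooth, strongly convex, reversible Finsler metric $F$, namely
\begin{equation}\label{eq:F}
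F(b',\theta')=\sup\Big\{\langle p,b'\rangle+\sum_i\rho_i|\theta_i'|:\rho_i\ge0,\ \tfrac12|p|^2+\sum_i\psi_i(b,\rho_i)\le\tfrac12\Big\}.
\end{equation}
Thus $F\ge|b'|$, with equality if $\theta'=0$. Since $\chi(z,1)\ge1/2$ and $\chi\le C\xi$ for $\xi\le1$, we also have
\begin{equation}\label{eq:equiv}
C^{-1}F\le|b'|+\sum_if_i|\theta_i'|\le CF.
\end{equation}
Finally, let
\[
\mm=h\,\vol_B\otimes\vol_{(\SS^2)^m},\qquad h=s^{N-d}y^k.
\]
Our space $(X,\sfd,\mm)$ is the metric completion of $(M,F)$, with $\mm(X\setminus M)=0$.

\subsection{The curvature bound}

Up to parametrization, the geodesics of $F$ are the trajectories of $H$ on the level $H=1/2$. From now on a prime denotes the covariant derivative along such a trajectory. The numbers $\rho_i=|p_i|$ are constant, and
\[
b'=p,\qquad b''=-\nabla\psi,\qquad|\theta_i'|=\partial_\rho\psi_i,\qquad\text{where }\psi=\sum_i\psi_i.
\]
Derivatives of $\psi_i$ in $b$ are always taken at fixed $\rho_i$. We have $|b'|\le1$ and $\xi_i:=\rho_i/f_i\le1$, so Lemma \ref{lem:profile} applies at $(z_i,\xi_i)$. Let $q_i$ be the corresponding value of $q$, and put
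\[
\zeta=(\log s)',\qquad\eta=(\log y)',\qquad Q_1=\sum_iq_i^2\nu_i,\qquad Q=\Big(\sum_iq_i^2\nu_i^2\Big)^{1/2}.
\]
Since $1+|\zeta|\le C\nu_i$ and $|\theta_i'|=v/f_i\ge q_i\nu_i/\delta$,
\begin{equation}\label{eq:Q}
Q_1\le CQ,\qquad(1+|\zeta|)Q_1\le CQ^2,\qquad\sum_i|\theta_i'|^2\ge\delta^{-2}Q^2.
\end{equation}
The last inequality will allow the curvature of the spheres to absorb every error of size $O(Q^2)$.

The $F$-speed of the trajectory is
\[
c=|b'|^2+\sum_i\rho_i\partial_\rho\psi_i=1+\sum_i(D_\xi\chi-2\chi)(z_i,\xi_i).
\]
Convexity of $\chi$ gives $c\ge|b'|^2+\psi\ge1/2$. We also need the quantities
\[
\lambda_{i1}=-\tfrac12\big(\log\partial_\rho^2\psi_i\big)',\qquad
\lambda_{i2}=-\tfrac12\Big(\log\frac{\partial_\rho\psi_i}{\rho_i}\Big)',\qquad
T_i=\frac{(\partial_\rho\psi_i)^2}{\partial_\rho^2\psi_i},
\]
extended by continuity to $\rho_i=0$.

\begin{lemma}\label{lem:est}
Along every trajectory on the level $H=1/2$ the following hold.
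\begin{enumerate}[\rm(i)]
\item $|\nabla\psi|+|c'|\le CQ_1$ and $|\Delta\psi|+|c''|+|c-1|+(1-|b'|^2)\le CQ^2$.
\item With $|\omega'|$ measured in $g_\Omega$,
\begin{align*}
(\log s)''&=-K|b'|^2+\tfrac KN|\omega'|^2-\zeta^2+O(Q^2),\\
(\log y)''&=-|\omega'|^2-\eta^2-2\zeta\eta+O(Q^2).
\end{align*}
\item $\lambda_{ij}=\zeta+t_{ij}\eta+O(Q_1)$ for an admissible family $(t_{ij})$.
\item $|\nabla\partial_\rho\psi_i|\le Cq_i\nu_i(\partial_\rho^2\psi_i)^{1/2}$, $\ \psi_i/C\le T_i\le Cq_i^2\ $ and $\ T_i|\lambda_{i1}|\le CQ_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradients of $y$ and $a_i$ on $B$ are $O(s^{-1})$, and their Hessians are $O(s^{-2})$. Since $a_i$ depends only on $(r,\bar\omega)$, we have $\langle\nabla a_i,\nabla y\rangle=O(ys^{-2})$. Also $\langle\nabla s,\nabla y\rangle=0$. From $w_i\le2$ we get $y=\sqrt{z_i}\,w_i^{1/(2\alpha)}\ge\sqrt{z_iw_i}/2$. These facts give
\begin{align*}
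|\nabla\log s|+|\nabla\log w_i|+\sqrt{z_i}\,|\nabla\log y|&\le C\nu_i,\\
|\nabla^2\log s|+|\nabla^2\log w_i|+z_i|\nabla^2\log y|+|\langle\nabla\log w_i,\nabla\log y\rangle|&\le C\nu_i^2.
\end{align*}
Now $\log z_i=2\log y-\alpha^{-1}\log w_i$ and $\nabla\log\xi_i=-\nabla\log s-\frac12\nabla\log w_i$. Let $\Xi$ be $\chi$ or $D_\xi\chi$, evaluated at $(z_i,\xi_i)$. In the chain rule, derivatives of $\log y$ occur only together with a $D_z$-derivative of $\chi$, which gains a factor $z_i$ by Lemma \ref{lem:profile}(ii). Hence
\[
|\nabla\Xi|\le Cq_i^2\nu_i,\qquad
|\nabla^2\Xi|+|\langle\nabla\Xi,\nabla\log s\rangle|+|\langle\nabla\Xi,\nabla\log y\rangle|\le Cq_i^2\nu_i^2.
\]
Together with $c''=\nabla^2c(b',b')-\langle\nabla c,\nabla\psi\rangle$ and $1-|b'|^2=2\psi$, this proves (i). It also proves (ii), because the explicit terms there are the Hessians of $\log s$ and $\log y$ on $B$ evaluated at $(b',b')$, and the remainders are $-\langle\nabla\psi,\nabla\log s\rangle$ and $-\langle\nabla\psi,\nabla\log y\rangle$.

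For (iii), write $\lambda_{ij}=-\frac12(\log(\Theta/f_i^2))'$ with $\Theta$ as in Lemma \ref{lem:profile}(iv). Then
\begin{equation}\label{eq:lambda}
\lambda_{ij}=\zeta-(D_z\log\Theta)\,\eta+\frac{\alpha+D_z\log\Theta}{2\alpha}(\log w_i)'+\frac{D_\xi\log\Theta}2(\log f_i)'.
\end{equation}
Apply Lemma \ref{lem:profile}(iv) and $\sqrt{z_i}|\eta|\le C\nu_i$. The resulting family is admissible, since $z_i=1$ for at least $m-m_0$ indices.

For (iv), we have $\partial_\rho^2\psi_i=\chi_{\xi\xi}/f_i^2$, $T_i=v^2/\chi_{\xi\xi}$ and
\[
f_i\nabla\partial_\rho\psi_i=D_zv\,\nabla\log z_i-(\xi_i\chi_{\xi\xi}+v)\nabla\log f_i.
\]
The claims follow from Lemma \ref{lem:profile}(i) and (iii), the inequality $\chi\le\xi v$, and \eqref{eq:lambda}.
\end{proof}

\begin{proposition}\label{prop:ricci}
If $\delta$ is small enough, then $\Ric_N\ge K(N-1)$ on $(M,F,\mm)$.
\end{proposition}

\begin{proof}
By continuity it suffices to consider directions in which all $\rho_i$ are positive. Let $u$ be as in Lemma \ref{lem:bochner}, so that $H(\d u)=1/2$. Let $V=(b',\theta')$ be the derivative of $H$ in the momenta, evaluated at $\d u$. Its integral curves are trajectories of $H$, and the Finsler gradient of $u$ is $Y=V/c$. With $\Lambda=\dv V$ we have $\dv Y=(\Lambda-(\log c)')/c$. Differentiating and completing a square gives
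\[
c^2\Big(Y(\dv Y)+\frac{(\dv Y)^2}{N-1}\Big)\le\Lambda'-(\log c)''+\frac{\tilde\Lambda^2}{N-1},
\qquad\tilde\Lambda=\Lambda-\tfrac{N+1}2(\log c)'.
\]
So we must show that
\begin{equation}\label{eq:goal}
\mathcal E:=\Lambda'-(\log c)''+\frac{\tilde\Lambda^2}{N-1}+K(N-1)c^2\le0.
\end{equation}

We first derive a Riccati equation. Let $U$ be the Hessian of $u$ in the product metric, and let $\mathbf n_i=p_i/\rho_i$. The Hessian $P$ of $H$ in the momenta is the identity on $TB$. On the $i$th sphere it has the eigenvalue $\partial_\rho^2\psi_i$ along $\mathbf n_i$ and the eigenvalue $\partial_\rho\psi_i/\rho_i$ orthogonally to $\mathbf n_i$. Define $E(\cdot)=\sum_i\langle\nabla\partial_\rho\psi_i,\cdot\rangle\mathbf n_i$. Then
\[
\nabla V=PU+E,\qquad\tr E=0,\qquad EP=E.
\]
Differentiating $H(\d u)=1/2$ once gives $UV=-\nabla\psi$. In particular, the $\mathbf n_i$ are parallel along the trajectories. Differentiating again and commuting derivatives gives
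\[
U'+UPU+UE+E^{T}U+\nabla^2\psi+R(\cdot,V)\nabla u=0,
\]
where $R$ is the curvature tensor of the product metric and $\nabla^2\psi$ is the Hessian in $b$ at fixed $\rho$. The curvature term satisfies
\[
\tr\big(PR(\cdot,V)\nabla u\big)=\Ric_B(b',b')+\sum_i|\theta_i'|^2.
\]
Introduce the symmetric operators
\[
W=\tfrac12P^{-1/2}(E+E^T-P')P^{-1/2},\qquad G=P^{1/2}UP^{1/2}+W.
\]
We have $\tr G^2=\tr(PUPU)+\tr(U(E+E^T-P'))+\tr W^2$ and $\Lambda=\tr(PU)+(\log h)'$. It follows that
\begin{align}
\Lambda&=\tr G-\tr W+(\log h)',\label{eq:L}\\
\Lambda'&=-\tr G^2+\tr W^2-\Delta\psi-\Ric_B(b',b')-\sum_i|\theta_i'|^2+(\log h)''.\label{eq:Lprime}
\end{align}
The diagonal entries of $W$ are $0$ on $TB$, and $\lambda_{i1},\lambda_{i2}$ on the $i$th sphere. Its only other entries couple $TB$ to $\mathbf n_i$, and they are $O(q_i\nu_i)$ by Lemma \ref{lem:est}(iv). Writing $\bar\lambda_{ij}=\lambda_{ij}-\zeta$, we get
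\begin{equation}\label{eq:W}
\tr W=2m\zeta+\sum\bar\lambda_{ij},\qquad
\tr W^2=2m\zeta^2+2\zeta\sum\bar\lambda_{ij}+\sum\bar\lambda_{ij}^2+O(Q^2).
\end{equation}

Next we show that $G$ almost vanishes in one direction. Let $\tilde V=P^{-1/2}V=b'+\sum_i\sqrt{T_i}\,\mathbf n_i$. By Lemma \ref{lem:est}(iv), $|\tilde V|^2\ge|b'|^2+\psi/C\ge1/C$. By parts (i) and (iv) of that lemma,
\[
\langle G\tilde V,\tilde V\rangle=-\langle\nabla\psi,b'\rangle+\sum_iT_i\lambda_{i1}+O\Big(\sum_iq_i\nu_i\sqrt{T_i}\Big)=O(Q_1).
\]
Thus $\beta:=\langle G\tilde V,\tilde V\rangle/|\tilde V|^2$ is $O(Q_1)$. Restricting $G$ to $\tilde V^\perp$ gives $\tr G^2\ge(\tr G-\beta)^2/(n-1)$. Put $S=\tilde\Lambda-(\tr G-\beta)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{\tilde\Lambda^2}{N-1}\le\frac{(\tr G-\beta)^2}{n-1}+\frac{S^2}{N-n}\le\tr G^2+\frac{S^2}{N-n}.
\end{equation}

It remains to add up the terms. Since $(\log h)'=(N-d)\zeta+k\eta$, equations \eqref{eq:L} and \eqref{eq:W} give
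\[
S=(N-n)\zeta+k\eta-\sum\bar\lambda_{ij}+O(Q_1).
\]
Using \eqref{eq:Q}, \eqref{eq:W} and Lemma \ref{lem:est}(iii), we obtain
\begin{align*}
\tr W^2+\frac{S^2}{N-n}
&=(N-d)\zeta^2+2k\zeta\eta+\sum\bar\lambda_{ij}^2+\frac{(k\eta-\sum\bar\lambda_{ij}+O(Q_1))^2}{N-n}+O(Q^2)\\
&\le(N-d)\zeta^2+2k\zeta\eta+(k-\eps)\eta^2+CQ|\eta|+CQ^2,
\end{align*}
where the last step uses \eqref{eq:alg}. Lemma \ref{lem:est}(ii) and $k>1$ give
\[
(\log h)''\le-K(N-d)|b'|^2-(N-d)\zeta^2-k\eta^2-2k\zeta\eta+CQ^2.
\]
On the base,
\[
\Ric_B(b',b')=K(d-1)|b'|^2+(d-2)(1-\tfrac KN)|\omega'|^2\ge K(d-1)|b'|^2.
\]
Finally, $\Delta\psi$, $(\log c)''$ and $c^2-|b'|^2$ are $O(Q^2)$ by Lemma \ref{lem:est}(i). Inserting all this into \eqref{eq:Lprime} and \eqref{eq:CS}, and using \eqref{eq:Q}, yields
\[
\mathcal E\le-\eps\eta^2+CQ|\eta|+(C-\delta^{-2})Q^2.
\]
For small $\delta$ this is nonpositive, which proves \eqref{eq:goal}.
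\end{proof}

\subsection{Geodesics avoid the singular set}

\begin{proposition}\label{prop:convex}
If $\delta$ is small enough, then every geodesic of $X$ with both endpoints in $M$ lies in $M$. If the endpoints range over a compact subset of $M$, then these geodesics stay in a compact subset of $M$.
\end{proposition}

\begin{proof}
We first replace the spheres by intervals. Let $\tilde M=B\times(-4,4)^m$, with points $(b,\sigma)$. Give it the Finsler metric defined by \eqref{eq:F} with $|\sigma_i'|$ in place of $|\theta_i'|$. Its trajectories have constant $\rho_i$ and satisfy $b''=-\nabla\psi$ and $|\sigma_i'|=\partial_\rho\psi_i$. Hence Lemma \ref{lem:est} applies to them, and $\sigma_i''=-2\lambda_{i2}\sigma_i'$.

The function $\vartheta(\sigma)=-\log(1-\sigma^2/16)$ satisfies $\ddot\vartheta\ge\frac18+\dot\vartheta^2$, where dots are derivatives in $\sigma$. Therefore
\[
(\vartheta(\sigma_i))''\ge\tfrac18(\sigma_i')^2-\lambda_{i2}^2\ge\tfrac18(\sigma_i')^2-12(\zeta^2+\eta^2)-CQ^2.
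\]
Consider the function
\[
\Phi=-\log(s^2y)+(1-K)\sqrt{1+r^2}+\frac1{36m}\sum_i\vartheta(\sigma_i),
\]
whose sublevel sets in $\tilde M$ are compact. We use Lemma \ref{lem:est}(ii) and the inequality $2\zeta^2+2\zeta\eta+\eta^2\ge(\zeta^2+\eta^2)/3$. For $K=0$ we also use $|r''|\le|\nabla\psi|\le CQ^2$. This gives
\[
\Phi''\ge2K|b'|^2+\Big(1-\frac{2K}N\Big)|\omega'|^2+\frac{(1-K)(r')^2}{(1+r^2)^{3/2}}+\Big(\frac{\delta^{-2}}{288m}-C\Big)Q^2.
\]
For small $\delta$ the right-hand side is positive, since $Q=0$ forces $|b'|=1$. So on every geodesic segment of $\tilde M$ the maximum of $\Phi$ is attained at an endpoint.

Take two points of $\tilde M$, and let $\Phi_0$ be the larger value of $\Phi$ at them. Any curve joining them lies in some compact set $\{\Phi\le\Phi_1\}$, and this set contains a shortest curve joining them. Nearby points of this set are joined by a minimizing geodesic of $\tilde M$, which stays in the set. The shortest curve is therefore a geodesic of $\tilde M$, and so it lies in $\{\Phi\le\Phi_0\}$. It follows that the distance between the two points is attained, and that all minimizers lie in $\{\Phi\le\Phi_0\}$.

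Now take $(b^0,\theta^0),(b^1,\theta^1)\in M$. By \eqref{eq:F}, the map
\[
\Pi\colon M\to\tilde M,\qquad(b,\theta)\mapsto\big(b,(\sfd_{\SS^2}(\theta_i^0,\theta_i))_i\big)
\]
does not increase lengths. In the other direction, let $\sigma_i$ be arclength along a great circle that starts at $\theta_i^0$ and reaches $\theta_i^1$ at $\sigma_i=\sfd_{\SS^2}(\theta_i^0,\theta_i^1)$. This defines a length preserving map $\tilde M\to M$ that sends the images under $\Pi$ of the two points back to them. Hence their distance is attained in $M$, and $\Pi$ maps every minimizer in $M$ to a minimizer in $\tilde M$. In particular, minimizers in $M$ with endpoints in a compact set stay in a compact set.

Finally, let $\gamma\in\geo(X)$ have its endpoints in $M$. As $M$ is open in $X$, we have $\gamma([0,t])\subset M$ for some $t>0$. Continue this initial piece by a minimizer in $M$ from $\gamma_t$ to $\gamma_1$. The result is a minimizer $\bar\gamma\colon[0,1]\to M$, hence a smooth geodesic. By uniqueness for the geodesic equation, $\gamma=\bar\gamma$ for as long as $\gamma$ stays in $M$. By continuity, $\gamma=\bar\gamma$ on $[0,1]$.
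\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\delta$ so that both propositions hold.

We first identify $X$. By \eqref{eq:equiv}, the distance in $M$ satisfies
\[
\sfd\big((b,\theta),(\hat b,\hat\theta)\big)\le\sfd_B(b,\hat b)+C\sum_if_i(b)\,\sfd_{\SS^2}(\theta_i,\hat\theta_i).
\]
So the inclusion of $M$ extends to a continuous map $\bar B\times(\SS^2)^m\to X$. It is proper and onto, because $r$ is $1$-Lipschitz for $\sfd$. It factors through $Z$ if $K=1$, and through $Z\setminus\{b_-,b_+\}$ if $K=0$.

The induced map is injective. Indeed, $\sfd\ge\sfd_B$ separates points with different base points. Suppose that $f_i(b)>0$ and $\theta_i\ne\hat\theta_i$. A curve in $M$ from near $(b,\theta)$ to near $(b,\hat\theta)$ either leaves a fixed neighbourhood of $b$ on which $f_i\ge f_i(b)/2$, or moves the $i$th spherical coordinate a definite amount over this neighbourhood. In both cases \eqref{eq:equiv} bounds its length from below. Hence the induced map is a homeomorphism. In particular, $X$ is proper and geodesic, and $\mm$ is locally finite with full support.

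The curves $r\mapsto(r,\omega,\theta)$ have unit speed and are minimizing. For $K=0$ they are lines. For $K=1$ they show that $\sfd(b_-,\cdot)=r$ and $\sfd(b_+,\cdot)=\pi-r$, so the diameter is $\pi$.

Let $\ppi$ be any optimal plan between absolutely continuous measures. It is concentrated on geodesics with endpoints in $M$. By Proposition \ref{prop:convex} these are geodesics of a smooth Finsler manifold, so they form a nonbranching set. Thus $X$ is essentially nonbranching.

Exhaust $M$ by increasing compact sets $L_j$, and let $\ppi_j$ be the restriction of $\ppi$ to the geodesics with both endpoints in $L_j$. All geodesics with such endpoints stay in a compact set $L_j'\subset M$. Make $F$ complete by multiplying it by a smooth function that is at least $1$ everywhere and equals $1$ near $L_j'$. This changes neither the distances nor the minimizing geodesics between points of $L_j$. By Proposition \ref{prop:ricci} and Theorem \ref{thm:finsler}, the normalization of $\ppi_j$ satisfies \eqref{eq:CD} with curvature bound $K(N-1)$. So does $\ppi_j$ itself, because both sides of \eqref{eq:CD} are homogeneous of degree $1-1/N'$ in the total mass.

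The densities $\varrho^j_t$ of the interpolants of $\ppi_j$ increase to a density $\varrho_t$ of $\mu_t$. Since $\varrho_t^j\le\varrho_t$ for all $t\in[0,1]$, the inequality for $\ppi_j$ remains true when all densities are replaced by those of $\ppi$. Letting $j\to\infty$ gives \eqref{eq:CD} for $\ppi$.
\end{proof}

\subsection{Failure of the topological maximal diameter theorem}

For $j\ge1$, collapsing the spheres of $\DD^j\times\SS^2$ over $\partial\DD^j$ gives
\[
\{(b,\mathbf x)\in\R^j\times\R^3:|b|^2+|\mathbf x|^2=1\}=\SS^{j+2}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\DD^2=\DD^1\times[0,1]$ and $A_1=\partial\DD^1\times[0,1]$. Then $Z(A_1)=\SS^3\times[0,1]$, $n=4$ and $m_0=1$. So Theorem \ref{thm:general} applies for every $N>6$.

Suppose that $\SS^3\times[0,1]$ is the suspension of a space $Y$. Its manifold boundary is closed and invariant under all homeomorphisms, including those that reparametrize the suspension coordinate. Hence the boundary is a union of closed meridians, and so it is connected. But the boundary is $\SS^3\times\{0,1\}$, a contradiction.
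\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfd}]
Write $\DD^d=\DD^{j_1}\times\dots\times\DD^{j_m}$ as a product of cubes. Let $A_i$ be the set of points whose $i$th component lies in $\partial\DD^{j_i}$. Then
\[
Z(A_1,\dots,A_m)=\SS^{j_1+2}\times\dots\times\SS^{j_m+2}.
\]
The sets $A_i$ cover $\partial\DD^d$, so $m_0\le m-1$. There are at least $2^m\ge4$ points near which $\DD^d$ is modelled on $[0,\infty)^m\times\R^{d-m}$, with $A_i$ given by the vanishing of the $i$th coordinate. Call these points corners. They lie in $\bigcap_iA_i$. Over such a chart, $Z$ is $(\R^3)^m\times\R^{d-m}=\R^n$, and the part over $[0,1)^m\times(-1,1)^{d-m}$ is a bounded open convex set.

Given two such configurations, remove this box at one corner of each, and glue the bases along the cuts by the identity. The new base is a union of two piecewise linear $d$-discs along a $(d-1)$-disc in their boundaries, so it is a disc. The glued sets $A_i$ cover its boundary, and at least four corners remain. The associated space $Z$ is the connected sum of the two original ones. Orientations play no role, since products of spheres have orientation reversing homeomorphisms. By induction, every manifold in the statement has the form $Z(A_1,\dots,A_m)$ with $m_0\le m-1$ and at least two common points of the $A_i$. Theorem \ref{thm:general} applies for $N>n+2m-2$.

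Each of these manifolds has cohomology classes of positive degree with nonzero cup product. In a suspension all such products vanish.
\end{proof}

\subsection{Failure of topological splitting}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $Z=\SS^3\times[0,1]$ with $N>6$, or $Z=\SS^3\times\SS^3$ with $N>8$. Let $X=Z\setminus\{b_-,b_+\}$ be given by Theorem \ref{thm:general}(ii). The function $r$ is proper on $X$, and the sets $\{r\ge t\}$ and $\{r\le t\}$ are connected. So $X$ has two ends, and its end compactification is $Z$.

Suppose that $X$ is homeomorphic to $Y\times\R$. If $Y$ were noncompact, this product would have only one end. Hence $Y$ is compact, and the end compactification $Z$ is the suspension of $Y$. We have just seen that this is impossible.
\end{proof}

\subsection{Final remarks}

The proof shows that \eqref{eq:CD} holds along \emph{every} optimal plan between absolutely continuous measures. It also shows that the measure has the form predicted by Theorem \ref{thm:ohta}: on $M$ it is the product of $\sin^{N-1}r\,\d r$ and a measure on $\Omega\times(\SS^2)^m$. Only the topological conclusion fails.

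By Theorem \ref{thm:ohta}, the spaces of Theorems \ref{thm:main} and \ref{thm:mfd} do contain branching geodesics. Their origin is visible in the profile. At a boundary point of $B$ outside $A_i$ we have $z_i\to0$, and $\chi(z_i,\xi)$ converges to $g(\infty)|\xi|+O(|\xi|^{1+\eps^2/2})$. The limiting dual norm has a corner, so the limiting norm has a flat face, as in \cite{KR}.

The restriction $N>6$ comes from the choice of the weight. We needed $k>2$ to accommodate the collapsing $2$-spheres. In the space of Theorem \ref{thm:main}, a ball of small radius $t$ centred over a point of $\partial\DD^2\setminus A_1$ has measure comparable to $t^{4+k}$. The Bishop--Gromov inequality then forces $N\ge4+k$. Smaller values of $N$ would therefore need a different construction.

\end{document}
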